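\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=cyan]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathscr{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Lip}{\mathrm{Lip}}

\begin{document}
\title{A short proof of the stability of supersonic Euler-Poisson flows\\ in convergent nozzles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Xing and Zhang proved that radial supersonic solutions of the steady Euler-Poisson system in a short convergent nozzle are structurally stable within the class of flows with vorticity. We give a short, self-contained proof of their theorem. The Euler equations are kept as a first order symmetric hyperbolic system in the direction of the flow, and the Poisson equation is solved separately. The potential acts on the fluid only through integrals along the nozzle, so a single contraction produces the solution. The argument needs no decomposition of the velocity, no multiplier and no theory of coupled hyperbolic-elliptic systems. All constants are uniform in the length of the nozzle.
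\end{abstract}
\begin{center}
\begin{minipage}{5.5in}
Mathematics Subject Classifications 2020: 35G60, 35L45, 35M32, 35Q35, 76J20.\\
Key words: Euler-Poisson system, supersonic flow, symmetric hyperbolic system, structural stability.
\end{minipage}
\end{center}

\section{Introduction}

The Euler-Poisson system is a basic fluid model for charged particles moving in their own electric field, for instance the electrons in a semiconductor \cite{MRS}. Its steady form is
\begin{equation}\label{ep}
\begin{cases}
\mathrm{div}(\rho\mathbf u)=0,\\
\mathrm{div}(\rho\mathbf u\otimes\mathbf u)+\nabla P=\rho\nabla\Phi,\\
\mathrm{div}(\rho\mathcal E\mathbf u+P\mathbf u)=\rho\mathbf u\cdot\nabla\Phi,\\
\Delta\Phi=\rho-b .
\end{cases}
\end{equation}
The unknowns are the density $\rho$, the velocity $\mathbf u$, the pressure $P$ and the electric potential $\Phi$. The ion density $b$ is given. The gas is polytropic, with exponent $\gamma>1$ and entropy $S$:
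\[
P=\mathrm e^S\rho^\gamma,\qquad \mathcal E=\frac{|\mathbf u|^2}{2}+\frac{P}{(\gamma-1)\rho}.
\]
The flow is supersonic where $|\mathbf u|$ exceeds the sound speed $c=\sqrt{\gamma P/\rho}$. We study supersonic flows directed toward the vertex of the plane sector
\[
\{r_1<|\mathbf x|<r_2,\ |\arg\mathbf x|<\theta_0\},\qquad 0<r_1<r_2,\quad 0<\theta_0<\frac\pi2 .
\]

For subsonic nozzle flows, structural stability was proved in \cite{BDX14,BDX16} and, for convergent nozzles, in \cite{XZsub}. In the supersonic case the fluid equations are hyperbolic while the equation for $\Phi$ remains elliptic. Bae, Duan, Xiao and Xie \cite{BDXX} treated flat nozzles by reducing \eqref{ep} to a second order hyperbolic-elliptic system and finding a multiplier for its linearization. Their method has since been carried over to cylinders, divergent nozzles and spiral flows \cite{BP,DWX,Park,WZ1,WZ2}.

The work closest to ours is that of Xing and Zhang \cite{XZ}, who obtained the stability theorem for convergent nozzles. They start from Weng's deformation-curl-Poisson decomposition \cite{Weng} and remove the curl by an auxiliary elliptic problem. They solve the remaining coupled linear system using a multiplier built from a Riccati equation, a Galerkin scheme, the Fredholm alternative, and higher order estimates adapted from \cite{DWX}. Two nested iterations then give the nonlinear result.

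Our aim is to prove their main result, \cite[Theorem 2.4]{XZ}, directly. We keep the same hypotheses and the same regularity. One term in the printed statement has to be deleted; see Remark \ref{rem1}.

The main point is that the two parts of \eqref{ep} can be solved one after the other. Given the fluid state, we solve the Poisson equation and then a linear symmetric hyperbolic system for a new fluid state. The potential enters the second problem in two places: through the force $\nabla\Phi$, and through its value at the entrance. The energy estimate integrates the force along the nozzle. The entrance value differs from the prescribed exit value by an integral of $\nabla\Phi$ along the nozzle. Both couplings therefore carry a factor of the nozzle length, and the iteration contracts. Since $\Phi$ is two derivatives smoother than $\rho$, no derivative is lost. The additional regularity of the entropy and of the pseudo-Bernoulli function plays no role in the iteration and is recovered afterwards.

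The individual tools are classical. Steady supersonic Euler flow is hyperbolic in the flow direction \cite{CF}. Iterations that are bounded in a high norm and contract in a low norm are standard \cite{Kato,Majda}. Coupling a symmetric hyperbolic system to the Poisson equation is familiar from the time-dependent problem \cite{MU}, although there the Poisson equation does not involve the evolution variable. Reflection in the walls, and the gain of one derivative for transported quantities, both occur in \cite{BDXX,XZ}; Step 4 below is a differentiated form of the stream function argument of \cite{XZ}. Apart from calculus inequalities and the contraction principle, the only result we quote is the solvability of linear symmetric hyperbolic systems with smooth coefficients.

Section 2 states the problem and the theorem. Section 3 puts the equations in symmetric form and proves the linear estimates. Section 4 proves the theorem.

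\section{The nonlinear problem and main results}

Let $(\hat r,\theta)$ be polar coordinates, put $r=r_2-\hat r$, and write $\mathbf u=-U\mathbf e_{\hat r}+V\mathbf e_\theta$. Then \eqref{ep} reads
\begin{equation}\label{polar}
\begin{cases}
(\hat r\rho U)_r+(\rho V)_\theta=0,\\
\rho(\hat rUU_r+VU_\theta+V^2)+\hat rP_r=\hat r\rho\Phi_r,\\
\rho(\hat rUV_r+VV_\theta-UV)+P_\theta=\rho\Phi_\theta,\\
\hat rU\K_r+V\K_\theta=0,\\
\hat r(\hat r\Phi_r)_r+\Phi_{\theta\theta}=\hat r^2(\rho-b),
\end{cases}
\end{equation}
where the pseudo-Bernoulli function is
\begin{equation}\label{K}
\K=\frac{U^2+V^2}{2}+\frac{\gamma P}{(\gamma-1)\rho}-\Phi .
\end{equation}
The unknowns $(U,V,\Phi,\K,S)$ determine the density and the sound speed by
\begin{equation}\label{H}
c^2=(\gamma-1)\Big(\K+\Phi-\frac{U^2+V^2}{2}\Big),\qquad
\rho=\mathcal H(S,\K,U,V,\Phi):=\Big(\frac{c^2}{\gamma\mathrm e^S}\Big)^{\frac1{\gamma-1}} .
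\end{equation}

\begin{definition}\label{bg}
Let $\mathcal R=r_2-r_1$ and $b_0>0$. A \emph{background solution} is a smooth solution $(\bar\rho,\bar U,\bar P,\bar\Phi)(r)$ of \eqref{polar} on $[0,\mathcal R]$, with $V=0$ and $b=b_0$, such that $\bar\rho>0$ and $\bar U>\bar c>0$. Its entropy is a constant $S_0$, and we normalize $\bar\Phi$ so that $\bar\K=0$. We put $U_0=\bar U(0)$ and $E_0=-\bar\Phi'(0)$.
\end{definition}

The radial flows used in \cite[Proposition 2.1]{XZ}, which come from \cite{BY}, are of this kind. We fix any background solution. The \emph{background data} are this solution and the numbers $\gamma,b_0,r_1,r_2,\theta_0$. For $0<R<\mathcal R$, let
\[
\Omega_R=(0,R)\times(-\theta_0,\theta_0).
\]
Its entrance $\Gamma_{en}$, exit $\Gamma_{ex}$ and walls $\Gamma_w$ are the sides $r=0$, $r=R$ and $\theta=\pm\theta_0$.

\begin{problem}\label{prob}
Find a solution $(U,V,\Phi,\K,S)$ of \eqref{polar} that is supersonic in $\overline{\Omega_R}$, has $\rho,U>0$, and satisfies
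\begin{equation}\label{bc}
\begin{cases}
(U,V,\K,S,\Phi_r)=(U_{en},V_{en},\K_{en},S_{en},-E_{en})&\text{on }\Gamma_{en},\\
\Phi=\Phi_{ex}&\text{on }\Gamma_{ex},\\
V=\Phi_\theta=0&\text{on }\Gamma_w .
\end{cases}
\end{equation}
\end{problem}

With the norms of boundary data taken over $[-\theta_0,\theta_0]$, the size of the perturbation is measured by
\begin{align*}
\sigma_3&=\|(\K_{en},S_{en}-S_0)\|_{C^4},\\
\sigma&=\|b-b_0\|_{C^2(\overline{\Omega_R})}+\|U_{en}-U_0\|_{C^3}
+\|(V_{en},E_{en}-E_0,\Phi_{ex}-\bar\Phi(R))\|_{C^4}+\sigma_3 .
\end{align*}
The compatibility conditions are
\begin{equation}\label{comp}
b_\theta=U_{en}'=\partial_\theta^{k-1}V_{en}=0,\quad
\partial_\theta^k(E_{en},\Phi_{ex},\K_{en},S_{en})=0
\quad\text{at }\theta=\pm\theta_0,\quad k=1,3 .
\end{equation}

\begin{theorem}\label{main}
There are positive constants $\bar R<\min\{1,\mathcal R\}$, $\mathcal C_1^*$, $\sigma_*\le1/\mathcal C_1^*$ and $\kappa_*$, depending only on the background data, with the following property. If $0<R\le\bar R$, $\sigma\le\sigma_*$ and \eqref{comp} holds, then Problem \ref{prob} has a solution $(U,V,\Phi,\K,S)\in[H^3(\Omega_R)]^2\times[H^4(\Omega_R)]^3$ with
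\begin{gather}
\|(U-\bar U,V)\|_{H^3(\Omega_R)}+\|\Phi-\bar\Phi\|_{H^4(\Omega_R)}\le\mathcal C_1^*\sqrt R\,\sigma,\label{est1}\\
\|(\K,S-S_0)\|_{H^4(\Omega_R)}\le\mathcal C_1^*\sqrt R\,\sigma_3,\label{est2}\\
c^2-(U^2+V^2)\le-\kappa_*\quad\text{in }\overline{\Omega_R}.\label{super}
\end{gather}
It is the only solution for which the left sides of \eqref{est1} and \eqref{est2} are at most $1$. In the sense of traces,
\begin{equation}\label{wall}
U_\theta=\partial_\theta^{k-1}V=\partial_\theta^k\Phi=\partial_\theta^k\K=\partial_\theta^kS=0\quad\text{on }\Gamma_w,\quad k=1,3 .
\end{equation}
For each $\alpha\in(0,1)$ there is $\mathcal C_2^*$, depending only on $\alpha$ and the background data, such that
\begin{equation}\label{holder}
\begin{gathered}
\|(U-\bar U,V)\|_{C^{1,\alpha}(\overline{\Omega_R})}+\|\Phi-\bar\Phi\|_{C^{2,\alpha}(\overline{\Omega_R})}\le\mathcal C_2^*\sigma,\\
\|(\K,S-S_0)\|_{C^{2,\alpha}(\overline{\Omega_R})}\le\mathcal C_2^*\sigma_3 .
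\end{gathered}
\end{equation}
\end{theorem}

\begin{remark}\label{rem1}
In \cite{XZ} the Sobolev estimates have no factor $\sqrt R$, and uniqueness is proved among solutions that obey them. Since $R\le1$ and $\mathcal C_1^*\sigma\le1$, Theorem \ref{main} contains both assertions. Two points in the printed text need comment.
\begin{enumerate}[(i)]
\item The counterpart of \eqref{est2} in \cite{XZ} also has $\|\Phi-\bar\Phi\|_{H^4}$ on its left side. With that term the estimate is false: if only $\Phi_{ex}$ is perturbed, by a small constant, then $\sigma_3=0$ but $\Phi\ne\bar\Phi$. The term is evidently a misprint, as it is absent from the H\"older version of the estimate in \cite{XZ}.
\item The entrance value of the background field appears in \cite{XZ} with both signs. Our convention is the one under which the background satisfies \eqref{bc} when $\sigma=0$. We allow $E_0$ to be any real number, so both signs are covered.
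\end{enumerate}
As in \cite[Theorem 2.4]{XZ}, no particular value of $\bar R$ is asserted. We do not compare our threshold with the one produced by the multiplier method.
\end{remark}

\section{The linearized problem}

\subsection{The symmetric hyperbolic form}

Put
\[
t=\ln\frac{r_2}{\hat r},\qquad L=\ln\frac{r_2}{r_2-R},\qquad\text{so that}\quad \partial_t=\hat r\partial_r,\quad \frac R{r_2}\le L\le\frac R{r_1}.
\]
We take $R$ so small that $L\le1$. The change of variable is smooth on $[0,\mathcal R]$, so it preserves Sobolev and H\"older norms up to constants independent of $R$. From now on $\nabla=(\partial_t,\partial_\theta)$ and $\Delta=\partial_t^2+\partial_\theta^2$. The letter $C$ denotes constants that depend only on the background data, and never on $L$.

Let $D=U\partial_t+V\partial_\theta$. Add $U$ times the second equation of \eqref{polar} to $V$ times the third. The result is $\rho D\big(\frac12(U^2+V^2)-\Phi\big)+DP=0$, which by \eqref{K} is
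\[
D\K=\frac{P}{(\gamma-1)\rho}\,DS .
\]
So the fourth equation may be replaced by $DS=0$. The first equation is $D\rho+\rho(U_t+V_\theta)=\rho U$, and $D\rho/\rho=DP/(\gamma P)$ when $DS=0$. Hence, in terms of $W=(P,U,V,S)^T$ and $\rho=(P\mathrm e^{-S})^{1/\gamma}$, the system \eqref{polar} is equivalent to
\begin{equation}\label{sym}
A^0W_t+A^1W_\theta=G,\qquad \Delta\Phi=\hat r^2(\rho-b),
\end{equation}
where
\[
A^0=\begin{pmatrix}\frac U{\gamma P}&1&0&0\\1&\rho U&0&0\\0&0&\rho U&0\\0&0&0&U\end{pmatrix},\quad
A^1=\begin{pmatrix}\frac V{\gamma P}&0&1&0\\0&\rho V&0&0\\1&0&\rho V&0\\0&0&0&V\end{pmatrix},\quad
G=\begin{pmatrix}U\\\rho(\Phi_t-V^2)\\\rho(\Phi_\theta+UV)\\0\end{pmatrix}.
\]
Both matrices are symmetric. The upper left $2\times2$ block of $A^0$ has determinant $U^2/c^2-1$, so $A^0$ is positive definite when $U>c$.

We remove the walls by reflection. Let $\T=\mathbb R/4\theta_0\mathbb Z$ and $Q=(0,L)\times\T$. Extend $V_{en}$ oddly, and all other data evenly, across $\theta=\pm\theta_0$. The system \eqref{sym} is invariant under
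\begin{equation}\label{refl}
(P,U,V,S,\Phi)(t,\theta)\longmapsto(P,U,-V,S,\Phi)(t,2\theta_0-\theta),
\end{equation}
and so are the extended data. We use the norms
\[
|u|_k=\|u\|_{H^k(\T)},\qquad
\|u\|_k=\operatorname*{ess\,sup}_{0<t<L}|u(t)|_k,\qquad
\|u\|_{\Lip}=\|u\|_{L^\infty(Q)}+\|\nabla u\|_{L^\infty(Q)} .
\]
If $u$ is continuous on $\overline Q$, then $|u(t)|_k$ is lower semicontinuous in $t$, so $|u(t)|_k\le\|u\|_k$ for every $t\in[0,L]$.

Set $w=W-\bar W$ and $\Psi=\Phi-\bar\Phi$, and write the data as
\begin{gather*}
a=(U_{en}-U_0,V_{en},\K_{en},S_{en}-S_0),\qquad \beta=\hat r^2(b-b_0),\\
\psi_{en}=r_2(E_0-E_{en}),\qquad\psi_{ex}=\Phi_{ex}-\bar\Phi(R).
\end{gather*}
By \eqref{comp}, the extensions satisfy
\begin{equation}\label{data}
|a|_3+|(\psi_{en},\psi_{ex})|_4+\|\beta\|_{W^{2,\infty}(Q)}\le C\sigma,\qquad |(\K_{en},S_{en}-S_0)|_4\le C\sigma_3 .
\end{equation}
Subtracting the equations of the background, we are led to the two problems
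\begin{gather}
\Delta\Psi=f(t,w)-\beta,\qquad \Psi_t(0)=\psi_{en},\qquad\Psi(L)=\psi_{ex},\label{P}\\
A^0(t,w)z_t+A^1(t,w)z_\theta=g(t,w,\nabla\Psi),\qquad z(0)=I(\Psi(0),a).\label{E}
\end{gather}
Here $A^i$, $G$ and $\rho$ are evaluated at $(\bar W+w,\bar\Phi+\Psi)$, and
\begin{gather*}
f=\hat r^2(\rho-\bar\rho),\qquad g=G-A^0\bar W_t,\\
I(\psi,a)=\Big(\mathrm e^{S_{en}}\mathcal H^\gamma\big(S_{en},\K_{en},U_{en},V_{en},\bar\Phi(0)+\psi\big)-\bar P(0),\ U_{en}-U_0,\ V_{en},\ S_{en}-S_0\Big)^T .
\end{gather*}
The first entry of $I$ expresses the condition $\K=\K_{en}$. For given $w$, \eqref{P} is a linear problem for $\Psi$, and then \eqref{E} is a linear problem for $z$. The nonlinear problem on $Q$ is \eqref{P}--\eqref{E} with $z=w$.

Fix $\delta_0\in(0,1)$, depending only on the background data, with the following property. When $0\le t\le\ln(r_2/r_1)$ and each of the arguments $w,\nabla\Psi,\psi,a$ has length at most $\delta_0$, the functions $A^0,A^1,f,g,I$ are smooth, and $P$, $U$, $U^2-c^2$ and the eigenvalues of $A^0$ have a positive lower bound $\kappa_*$. Note that
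\begin{equation}\label{vanish}
f(t,0)=0,\qquad g(t,0,0)=0,\qquad I(0,0)=0 .
\end{equation}

We shall use three standard facts about $H^k(\T)$; see \cite[Chapter 13]{Taylor}. First, $H^1(\T)\subset L^\infty(\T)$. Second, $H^k(\T)$ is an algebra for $k\ge1$. Third, if $F$ is smooth on a closed ball centered at $0$ and $F(0)=0$, then Moser's inequality
\begin{equation}\label{moser}
|F(u)|_k\le C_F|u|_k,\qquad 0\le k\le3,
\end{equation}
holds for all $u$ with values in that ball. The constant depends only on the ball and on a bound for finitely many derivatives of $F$.

\subsection{A priori estimates for the linear problems}

The factor $L$ in the first lemma is what weakens the coupling.

\begin{lemma}\label{lemP}
Let $k\in\{0,2\}$, and suppose that $\|F\|_k$ and $N=|\psi_{en}|_{k+2}+|\psi_{ex}|_{k+2}$ are finite. Then the problem
\[
\Delta\Psi=F,\qquad\Psi_t(0)=\psi_{en},\qquad\Psi(L)=\psi_{ex}
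\]
has a unique solution in $H^2(Q)$, and
\begin{equation}\label{P1}
\|\Psi\|_{k+1}+\|\Psi_t\|_k+\int_0^L|\nabla\Psi|_{k+1}\dd t\le C\big(N+L\|F\|_k\big).
\end{equation}
If $k=2$ and $F\in H^2(Q)$, then also
\begin{equation}\label{P2}
\|\Psi\|_{H^4(Q)}\le C\big(\sqrt L\,N+\|F\|_{H^2(Q)}\big).
\end{equation}
\end{lemma}

\begin{proof}
Uniqueness follows by multiplying the homogeneous equation by $\Psi$. For existence, put $\Psi_0=\psi_{ex}+(t-L)\psi_{en}$. We need $u=\Psi-\Psi_0$ with $\Delta u=F-\Delta\Psi_0$ and $u_t(0)=u(L)=0$. Expand $F-\Delta\Psi_0$ in the orthogonal basis
\[
\cos(\mu t)\,\mathrm e^{\mathrm i\nu\theta},\qquad \mu=\frac{(j+\frac12)\pi}{L}\ \ (j=0,1,\dots),\qquad \nu\in\frac{\pi}{2\theta_0}\mathbb Z,
\]
and divide each coefficient by $-(\mu^2+\nu^2)$. We have $\mu\ge1$, and the functions $\sin\mu t$ are orthogonal with the same norms as the $\cos\mu t$. So Parseval's identity gives $\|\nabla^ju\|_{L^2(Q)}\le\|\Delta u\|_{L^2(Q)}$ for $j\le2$. The construction commutes with $\partial_\theta$, and hence
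\begin{equation}\label{P3}
\sum_{j=0}^2\int_0^L|\nabla^j\Psi|_k^2\dd t\le C\Big(LN^2+\int_0^L|F|_k^2\dd t\Big).
\end{equation}
By the Cauchy-Schwarz inequality,
\[
\int_0^L\big(|\nabla\Psi|_{k+1}+|\Psi_{tt}|_k\big)\dd t\le CL\big(N+\|F\|_k\big).
\]
Now \eqref{P1} follows from $\Psi(t)=\psi_{ex}-\int_t^L\Psi_t$ and $\Psi_t(t)=\psi_{en}+\int_0^t\Psi_{tt}$. For $k=2$, \eqref{P3} bounds every derivative of order at most four that involves $\partial_t$ at most twice. The remaining ones are obtained by applying $\partial_t$, $\partial_t\partial_\theta$ and $\partial_t^2$ to $\Psi_{tt}=F-\Psi_{\theta\theta}$. This gives \eqref{P2}.
\end{proof}

The second lemma is the usual energy estimate. Its proof uses the classical theorem of Friedrichs \cite{Fr} (see also \cite[Chapter 16]{Taylor}): if $A^0,A^1,g$ are smooth on $\overline Q$, $z_0$ is smooth on $\T$, $A^0$ and $A^1$ are symmetric, and $A^0$ is positive definite, then
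\begin{equation}\label{lin}
A^0z_t+A^1z_\theta=g,\qquad z(0)=z_0
\end{equation}
has a smooth solution on $\overline Q$.

\begin{lemma}\label{lemE}
Let $A^0,A^1$ be symmetric matrix functions on $\overline Q$ with $A^0\ge\Lambda^{-1}\mathrm{Id}$ and $\|A^i\|_{\Lip}\le\Lambda$. The constants below may depend on $\Lambda$.
\begin{enumerate}[\rm(i)]
\item Every Lipschitz solution of \eqref{lin} satisfies
\begin{equation}\label{E1}
\|z\|_k\le C\Big(|z_0|_k+\int_0^L|g|_k\dd t\Big)
\end{equation}
with $k=0$. In particular there is at most one such solution.
\item Suppose also that $\|A^i\|_3\le\Lambda$, and that $|z_0|_3$, $\|g\|_1$ and $\int_0^L|g|_3\dd t$ are finite. Then \eqref{lin} has a Lipschitz solution, and \eqref{E1} holds with $k=3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Gronwall's inequality and the identity
\[
\frac{\mathrm d}{\mathrm dt}\int_\T z\cdot A^0z\dd\theta=\int_\T\big(z\cdot(A^0_t+A^1_\theta)z+2z\cdot g\big)\dd\theta .
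\]

For (ii), suppose first that the coefficients and data are smooth, so that there is a smooth solution. Put $B=(A^0)^{-1}A^1$. For $k\le3$, the function $\partial_\theta^kz$ solves the same system with right side
\[
A^0\Big(\partial_\theta^k\big((A^0)^{-1}g\big)-\sum_{j=1}^k\binom kj\,\partial_\theta^jB\ \partial_\theta^{k+1-j}z\Big).
\]
The $L^2(\T)$ norm of this expression is at most $C(|g|_3+|z|_3)$. Indeed, $\partial_\theta^jB$ is bounded for $j\le2$, and for $j=3$ we use $\|z_\theta\|_{L^\infty(\T)}\le C|z|_3$. Part (i) on $[0,t]$ and Gronwall's inequality give \eqref{E1} with $k=3$.

In the general case, extend $A^0,A^1,g$ to even $2L$-periodic functions of $t$. Mollify them, and $z_0$, with nonnegative kernels that are even in each variable. This preserves all the assumed bounds. The resulting smooth solutions $z^\varepsilon$ satisfy \eqref{E1} with $k=3$, and the equation bounds $\|z^\varepsilon_t\|_1$. So they are uniformly bounded and uniformly Lipschitz. A subsequence converges uniformly, and its gradients converge weakly. As the coefficients converge uniformly, the limit solves \eqref{lin}, and it inherits the estimate.
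\end{proof}

The last lemma is needed only to make the constant in \eqref{holder} independent of $R$.

\begin{lemma}\label{lemS}
For $0<\alpha<1$ we have $\|u\|_{C^{0,\alpha}(\overline Q)}\le C_\alpha L^{-1/2}\|u\|_{H^2(Q)}$, with $C_\alpha$ independent of $L$.
\end{lemma}

\begin{proof}
Choose an integer $n$ with $1\le nL\le2$, and let $p=2/(1-\alpha)$. Repeated even reflection in $t$ extends a function from $Q$ to $(0,nL)\times\T$. It multiplies $L^q$ and $W^{1,q}$ norms by $n^{1/q}$. The Morrey and Sobolev inequalities hold on these longer cylinders with uniform constants, so
\[
\|u\|_{C^{0,\alpha}(\overline Q)}\le C_\alpha n^{1/p}\|u\|_{W^{1,p}(Q)},\qquad
n^{1/p}\|v\|_{L^p(Q)}\le C_\alpha n^{1/2}\|v\|_{H^1(Q)} .
\]
Apply the second inequality to $v=u$, $u_t$ and $u_\theta$.
\end{proof}

\section{Nonlinear stability}

We now prove Theorem \ref{main}. For a constant $M\ge1$ to be chosen, let
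\[
\mathcal B=\big\{w:\overline Q\to\mathbb R^4\ :\ \|w\|_{\Lip}\le\delta_0,\ \ \|w\|_3\le M\sigma\big\}.
\]
Both bounds survive limits in $\|\cdot\|_0$, so $\mathcal B$ is a nonempty complete metric space for that norm. We assume $M\sigma\le1$. In Steps 1 and 2 the constants $C$ do not depend on $M$.

\medskip
\noindent\textbf{Step 1: The iteration map.}
Let $w\in\mathcal B$. By \eqref{data}, \eqref{vanish} and \eqref{moser}, $\|f(t,w)-\beta\|_2\le CM\sigma$. Lemma \ref{lemP} with $k=2$ gives a solution $\Psi$ of \eqref{P} with
\begin{equation}\label{Psi}
\|\Psi\|_3+\|\Psi_t\|_2+\int_0^L|\nabla\Psi|_3\dd t\le C(1+LM)\sigma .
\end{equation}
If $M\sigma$ is small, it follows that $\|\Psi\|_{\Lip}\le\delta_0$ and $\|a\|_{L^\infty}\le\delta_0$. Then \eqref{moser} applies to $g$ and $I$. It gives $\|g\|_2\le CM\sigma$ and
\[
|I(\Psi(0),a)|_3+\int_0^L|g|_3\dd t
\le C\Big(\|\Psi\|_3+|a|_3+L\|w\|_3+\int_0^L|\nabla\Psi|_3\dd t\Big)\le C(1+LM)\sigma .
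\]
Because $\|w\|_{\Lip}\le\delta_0$ and $\|w\|_3\le1$, the matrices $A^i(t,w)$ satisfy the hypotheses of Lemma \ref{lemE} with $\Lambda$ depending only on the background data. So \eqref{E} has a unique Lipschitz solution $z=:\mathcal Tw$, and
\[
\|z\|_3\le C_1(1+LM)\sigma
\]
with $C_1\ge1$ independent of $M$ and $L$. Choose $M=2C_1$, and take $\bar R$ so small that $LM\le1$. Then $\|z\|_3\le M\sigma$. The equation in \eqref{E} now gives
\begin{equation}\label{zt}
\|z_t\|_2\le CM\sigma .
\end{equation}
Hence $\|z\|_{\Lip}\le CM\sigma\le\delta_0$ if $\sigma_*$ is small, and $\mathcal T$ maps $\mathcal B$ into itself.

\medskip
\noindent\textbf{Step 2: The existence of a fixed point.}
Call a triple $(w,\Psi,z)$ \emph{admissible} if it solves \eqref{P}--\eqref{E}, $\Psi\in H^2(Q)$, and each of its three members has $\|\cdot\|_{\Lip}\le\delta_0$. The triples from Step 1 are admissible. Let $(w,\Psi,z)$ and $(\tilde w,\tilde\Psi,\tilde z)$ be any two admissible triples. The difference $\Psi-\tilde\Psi$ has zero boundary data, so Lemma \ref{lemP} with $k=0$ gives
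\[
\|\Psi-\tilde\Psi\|_0+\int_0^L|\nabla(\Psi-\tilde\Psi)|_0\dd t\le CL\|w-\tilde w\|_0 .
\]
Let a tilde on $A^i$ or $g$ denote evaluation at $(\tilde w,\tilde\Psi)$. Then
\[
A^0(z-\tilde z)_t+A^1(z-\tilde z)_\theta=g-\tilde g-(A^0-\tilde A^0)\tilde z_t-(A^1-\tilde A^1)\tilde z_\theta .
\]
The right side is bounded pointwise by $C(|w-\tilde w|+|\nabla(\Psi-\tilde\Psi)|)$. At $t=0$ we have $|z-\tilde z|\le C|\Psi-\tilde\Psi|$. By Lemma \ref{lemE}(i), after reducing $\bar R$ if necessary,
\begin{equation}\label{contr}
\|z-\tilde z\|_0\le CL\|w-\tilde w\|_0\le\tfrac12\|w-\tilde w\|_0 .
\end{equation}
Thus $\mathcal T$ has a unique fixed point $w\in\mathcal B$. Let $\Psi$ be its potential, and define $\K$ by \eqref{K}.

The reflection \eqref{refl} sends $w$ to another fixed point in $\mathcal B$, hence to itself. So $V$ is odd, and $P,U,S,\Phi,\K$ are even, about $\theta=\theta_0$. By periodicity the same holds about $\theta=-\theta_0$. In particular $V=\Phi_\theta=0$ on the walls. The choice of $\delta_0$ gives $\rho,U>0$ and \eqref{super}. We have therefore solved Problem \ref{prob}.

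\medskip
\noindent\textbf{Step 3: The estimates for $w$ and $\Psi$.}
From now on $M$ is absorbed into $C$. By \eqref{Psi} and \eqref{zt},
\[
\|w\|_3+\|w_t\|_2+\|\Psi\|_3+\|\Psi_t\|_2\le C\sigma .
\]
The other $t$-derivatives are read off from the equations. With $X=(w,w_\theta,\nabla\Psi)$, these have the form
\[
\Psi_{tt}=-\Psi_{\theta\theta}+f(t,w)-\beta,\qquad w_t=h(t,X),
\]
where $h$ is smooth and $h(t,0)=0$. The first equation and its $t$-derivative give $\|\Psi_{tt}\|_1+\|\Psi_{ttt}\|_0\le C\sigma$. Hence $\|X\|_2+\|X_t\|_1\le C\sigma$, and
\[
w_{tt}=h_t+h_XX_t\qquad\text{gives}\qquad\|w_{tt}\|_1\le C\sigma .
\]
It follows that $\|X_{tt}\|_0\le C\sigma$. Since also $\|X_t\|_{L^\infty}\le C\sigma$,
\[
w_{ttt}=h_{tt}+2h_{tX}X_t+h_{XX}[X_t,X_t]+h_XX_{tt}\qquad\text{gives}\qquad\|w_{ttt}\|_0\le C\sigma .
\]
Altogether,
\begin{equation}\label{all}
\sum_{j=0}^3\|\partial_t^j(w,\Psi)\|_{3-j}\le C\sigma,\qquad\text{and so}\qquad\|(w,\Psi)\|_{W^{2,\infty}(Q)}\le C\sigma .
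\end{equation}
Integration in $t$ bounds $\|w\|_{H^3(Q)}$ and $\|f(t,w)-\beta\|_{H^2(Q)}$ by $C\sqrt L\,\sigma$. With \eqref{P2} we obtain
\begin{equation}\label{fin1}
\|w\|_{H^3(Q)}+\|\Psi\|_{H^4(Q)}\le C\sqrt L\,\sigma .
\end{equation}

\medskip
\noindent\textbf{Step 4: The estimates for $\K$ and $S$.}
Let $Y$ be either $\K$ or $S-S_0$. Then $Y\in W^{2,\infty}(Q)$ by \eqref{all}, and $|Y(0)|_4\le C\sigma_3$ by \eqref{data}. Put $\lambda=V/U$ and $m=\mathrm e^{-t}\rho U$. By \eqref{all} and the chain rule,
\[
\|m\|_3+\|1/m\|_3+\sum_{i=0}^3\|\partial_t^i\lambda\|_{3-i}\le C .
\]
The transport equation, its $\theta$-derivative and the continuity equation read
\[
Y_t+\lambda Y_\theta=0,\qquad(Y_\theta)_t+(\lambda Y_\theta)_\theta=0,\qquad m_t+(\lambda m)_\theta=0 .
\]
So the Lipschitz function $\zeta=Y_\theta/m$ is transported as well:
\[
\zeta_t+\lambda\zeta_\theta=0,\qquad|\zeta(0)|_3\le C\sigma_3 .
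\]
Apply Lemma \ref{lemE} with $A^0=1$, $A^1=\lambda$ and $g=0$. By (i), $\|Y\|_0\le C\sigma_3$. Also by (i), $\zeta$ is the solution provided by (ii), so $\|\zeta\|_3\le C\sigma_3$. Since $Y_\theta=m\zeta$, we get $\|Y\|_4\le C\sigma_3$.

For $0\le j\le3$, Leibniz's rule applied to $Y_t=-\lambda Y_\theta$ gives
\[
\|\partial_t^{j+1}Y\|_{3-j}\le C\sum_{i=0}^j\|\partial_t^i\lambda\|_{3-i}\,\|\partial_t^{j-i}Y\|_{4-(j-i)} .
\]
Here we used that both factors of $\partial_t^i\lambda\;\partial_t^{j-i}Y_\theta$ lie in $H^{3-j}(\T)$ and that at least one lies in $H^1(\T)$. By induction, $\|\partial_t^jY\|_{4-j}\le C\sigma_3$ for $0\le j\le4$. Therefore
\begin{equation}\label{fin2}
\|(\K,S-S_0)\|_{H^4(Q)}\le C\sqrt L\,\sigma_3 .
\end{equation}

In the variable $r$, \eqref{fin1} and \eqref{fin2} give \eqref{est1} and \eqref{est2}. We reduce $\sigma_*$ so that $\mathcal C_1^*\sigma_*\le1$. Lemma \ref{lemS}, applied to the functions in \eqref{fin1}--\eqref{fin2} and their derivatives, gives \eqref{holder}. Each function in \eqref{wall} belongs to $H^1(Q)$ and is odd about $\theta=\pm\theta_0$, so its trace there vanishes.

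\medskip
\noindent\textbf{Step 5: The uniqueness of the solution.}
Consider any solution of Problem \ref{prob} for which the left sides of \eqref{est1} and \eqref{est2} are at most $1$. It is of class $C^1$ up to the boundary. Mark its variables with a tilde, and put $\tilde v=(\tilde U-\bar U,\tilde V,\tilde\K,\tilde S-S_0)$. Each of $\tilde v$, $\tilde\Psi$ and $\tilde\Psi_t$ is prescribed at one end of the nozzle and has $H^3$ norm at most $C$. Integrating in $t$ from that end and using the Cauchy-Schwarz inequality, we find
\[
\sup_t\|(\tilde v,\tilde\Psi,\tilde\Psi_t)(t)\|_{H^2(-\theta_0,\theta_0)}\le C(\sigma+\sqrt L).
\]
So $\tilde v$, $\tilde v_\theta$, $\tilde\Psi$ and $\nabla\tilde\Psi$ are bounded pointwise by $C(\sigma+\sqrt L)$. Take $\bar R$ and $\sigma_*$ small. By \eqref{H}, $\tilde w$ is then a smooth function of $(t,\tilde v,\tilde\Psi)$ that vanishes when $(\tilde v,\tilde\Psi)=0$. Hence $\tilde w$ and $\tilde w_\theta$ obey a bound of the same form. So does $\tilde w_t$, by the equation $\tilde w_t=h(t,\tilde X)$.

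Extend this solution to $Q$ by \eqref{refl}. Since $\tilde V=\tilde\Phi_\theta=0$ on the walls, $\tilde w$ and $\tilde\Psi$ are Lipschitz, $\tilde\Psi\in H^2(Q)$, and the equations hold almost everywhere in $Q$. After a last reduction of $\bar R$ and $\sigma_*$, the triple $(\tilde w,\tilde\Psi,\tilde w)$ is admissible. Then \eqref{contr} gives $\|w-\tilde w\|_0\le\frac12\|w-\tilde w\|_0$. Thus $\tilde w=w$, and $\tilde\Psi=\Psi$ by Lemma \ref{lemP}.

Every restriction placed on $\bar R$ and $\sigma_*$ depends only on the background data. Theorem \ref{main} is proved. \qed

\end{document}
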